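\documentclass[prd,preprint,tightenlines,nofootinbib,eqsecnum,amsfonts,amsmath,amssymb]{revtex4}

\begin{document}

\title{A hyperbolic field theory of MOND with positive energy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bruneton and Esposito-Far\`ese found that every relativistic theory of modified Newtonian dynamics (MOND) they examined was unstable, inconsistent, or in difficulty with experiment. The later aether-scalar-tensor and khronon theories fit the data much better, but their quadratic Hamiltonians are unbounded at long wavelengths. We exhibit a local theory, without any preferred frame, whose consistency can be proved at the nonlinear level. It is general relativity minimally coupled to a nonlinear dark electrodynamics and to an almost extremally charged scalar field. Its energy density is nonnegative for all fields and all observers, and so is the total energy of any asymptotically flat maximal slice. Its equations reduce to a symmetric hyperbolic system, both outside and \textit{within} matter. In the slow-motion limit, we prove that any baryon distribution has a unique halo of least energy, and that this halo is nonlinearly stable. For a heavy scalar, the Bekenstein-Milgrom equation holds throughout the halo, whatever its mass and shape. It holds in the whole space if the halo is massive enough and the MOND phantom density is nonnegative, as in all spherical systems. Light and gravitational waves feel the same potential as stars. A linear-response estimate shows that the Sun moves too fast to produce observable MOND effects. The formation of such halos and the cosmological perturbations are left open.
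\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

General relativity (GR) describes the solar system and binary pulsars with great accuracy, but it accounts for galaxies only if they are surrounded by dark halos. The gravitational field of these halos turns out to be closely predicted by the visible matter alone \cite{FM,Lelli}. This regularity is summarized by Milgrom's modified Newtonian dynamics (MOND) \cite{Milgrom83}. In the formulation of Bekenstein and Milgrom \cite{BM84}, the potential generated by a baryonic density $\rho_b$ satisfies
\begin{equation}
\nabla\cdot\bigl[\mu(|\nabla\varphi|)\nabla\varphi\bigr]=4\pi G\rho_b ,
\label{AQUAL}
\end{equation}
where $\mu(a)\approx1$ for accelerations well above $a_0\approx1.2\times10^{-10}\,\text{m}\,\text{s}^{-2}$, and $\mu(a)\approx a/a_0$ well below. A Newtonian astronomer would attribute this potential to the baryons plus a ``phantom'' density
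\begin{equation}
\rho_\text{ph}=\frac{\Delta\varphi}{4\pi G}-\rho_b .
\label{phantom}
\end{equation}

Bruneton and Esposito-Far\`ese \cite{BEF} spelled out what a relativistic version of Eq.~(\ref{AQUAL}) should achieve. It should derive from an action which is the same for all galaxies, have a Hamiltonian bounded from below, and have hyperbolic field equations, notably inside matter. It should also give the observed light deflection and pass solar-system and binary-pulsar tests. None of the models they reviewed met all these demands, and their own scalar-tensor model lost hyperbolicity in the dilute gas of galaxies. Much better phenomenological models have been built since then \cite{SZ21,BS24,White}. However, we know of none for which positivity of energy and well-posedness have both been established beyond perturbation theory.

The purpose of the present paper is to provide such a model. It belongs to the class called ``constrained dark matter'' in Ref.~\cite{BEF}: The phantom halo is made of real mass, but its profile is dictated by the baryons. The halo carries a dark electric charge, whose repulsion almost exactly cancels its self-gravity in weak fields. The dark vacuum is a nonlinear dielectric, of permittivity $1-\mu$. In equilibrium, the electric field must balance the gravitational one, and the difference of the Poisson and Gauss equations is then Eq.~(\ref{AQUAL}). As in khronon theories \cite{Flanagan,BS24}, MOND is thus a property of equilibria, and not an instantaneous force law.

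Section~\ref{Model} reviews the closest earlier models and defines ours. In Sec.~\ref{Consistency}, which involves no approximation, we prove the positivity of energy and the local well-posedness of the Cauchy problem. Section~\ref{Ground} deals with the slow-motion limit. Its main tool is an identity expressing the energy of an arbitrary halo in terms of the Bekenstein-Milgrom functional, from which we deduce the existence, uniqueness and nonlinear stability of the MOND halo without any symmetry assumption. Experimental constraints are discussed in Sec.~\ref{Exp}, and the remaining difficulties in Sec.~\ref{Concl}.

\section{From the aether to charged matter}\label{Model}

\subsection{Models in the literature}\label{Lit}

The tensor-vector-scalar theory \cite{TeVeS} was the most promising one examined in Ref.~\cite{BEF}, and its solar-system difficulties were later removed by a Galileon term \cite{BDE}. However, light and gravitational waves follow different metrics in such models, which is excluded by GW170817 \cite{Boran}. Nonlocal metric theories \cite{DEW} avoid this problem, but lie outside the usual framework for energy and initial data. Dipolar \cite{Dipolar} and superfluid \cite{BK} dark matter obtain MOND from a medium, and the former already exploits the analogy between Eq.~(\ref{AQUAL}) and a dielectric. A dark gauge field was related to MOND in Ref.~\cite{Finster}, where it acts directly on ordinary matter. It will not do so here.

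The most successful local theories use a unit timelike vector, or aether. This is the case of generalized Einstein-aether theory \cite{ZFS}, of the khronon theory of Blanchet and Marsat \cite{BM11} and its extension by Blanchet and Skordis \cite{BS24}, and of the aether-scalar-tensor theory \cite{SZ21}. The last two also reproduce linear cosmology. Their quadratic Hamiltonians around flat space are bounded from below only above a critical wavenumber \cite{SZ22,BS24}. This may be harmless in itself, since the wavelengths involved are cosmological. But these theories also contain an effective dust whose density can be negative, and whose stability is then unknown \cite{Flanagan,Mistele}. The closest stability result to ours is due to Flanagan \cite{Flanagan}. He derived the slow-motion limit of the khronon theory, and proved the \textit{linear} mode stability of its stationary solutions when this density is nonnegative and the Lagrangian satisfies a convexity condition. He also noticed that this condition cannot hold at all accelerations if GR is to be recovered at large ones. Even without it, the Cassini data \cite{Hees} are in tension with the functions $\mu$ favored by most rotation-curve fits \cite{Desmond} (see however \cite{Varasteanu}).

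Our starting point is an observation of Jacobson and Mattingly \cite{JM} (see also \cite{EJ}): An aether with a Maxwell kinetic term is equivalent to a gauge field coupled to charged dust, whose density is a Lagrange multiplier of either sign. It is also classical that extremally charged dust can remain at rest with any profile \cite{MP}. We shall therefore give up the unit vector, and use a true gauge field together with a true charged scalar. The density is then automatically nonnegative, and the dust equation is replaced by a wave equation.

\subsection{The action}\label{Action}

We use the mostly-plus signature, and units such that $c=4\pi G=1$ except in Sec.~\ref{Exp}~A and B. The theory is defined by
\begin{equation}
S=\int d^4x\sqrt{-g}\left\{\frac R4+L(F)-\frac12 g^{\mu\nu}\,\overline{\mathcal{D}_\mu\psi}\,\mathcal{D}_\nu\psi-\frac12m^2|\psi|^2\right\}+S_\text{matter}[\Psi;g_{\mu\nu}],
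\label{action}
\end{equation}
where $F=dA$ and $\mathcal{D}_\mu=\nabla_\mu-imA_\mu$. The visible fields $\Psi$ are minimally coupled to the only metric of the theory, and carry no dark charge. The Lagrangian of the gauge field is
\begin{equation}
L(F)=\frac14\,\text{tr}\,f(F^2)=\frac12\left[f(e^2)+f(-b^2)\right].
\label{L}
\end{equation}
Here $e^2\geq0$ and $-b^2\leq0$ are the two double eigenvalues of the matrix $F^\mu{}_\alpha F^\alpha{}_\nu$, i.e., the roots of
\begin{equation}
s^2-Ys-Z^2=0,\qquad Y=\mathbf{E}^2-\mathbf{B}^2,\qquad Z=\mathbf{E}\cdot\mathbf{B}.
\label{roots}
\end{equation}
The function $f$ is smooth, with $f(0)=0$. Since $L$ is even in $(Y^2+4Z^2)^{1/2}$, it is a smooth function of $Y$ and $Z^2$ by Whitney's theorem on even functions \cite{Whitney}, and thus of $F_{\mu\nu}$ and $g_{\mu\nu}$. We assume that there is a constant $\chi_\infty>0$ such that, for all real $s$,
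\begin{enumerate}
\item[(a)] $f'(s)\geq\chi_\infty$,
\item[(b)] $f'(s)+2sf''(s)\geq\chi_\infty$,
\item[(c)] $f''(s)\leq0$, and $\chi_0\equiv f'(0)<1$.
\end{enumerate}
Conditions (a) and (b) are uniform versions of those imposed on scalar fields in Ref.~\cite{BEF}, and they will ensure consistency. Condition (c) says that the interpolating function
\begin{equation}
\mu(a)\equiv1-f'(a^2)
\label{mu}
\end{equation}
is nondecreasing, and starts from $\mu_0\equiv1-\chi_0>0$.

These conditions are compatible with the MOND phenomenology. Let $0<\varepsilon<1$, and define
\begin{equation}
f'(s)=\varepsilon+\frac{1-\varepsilon}{1+z},\qquad z^2-\frac{\varepsilon^4}{z^2}=\frac{s}{a_0^2},\qquad z>0 .
\label{example}
\end{equation}
The function $z(s)$ is smooth and increasing, and $2sz'=z(z^4-\varepsilon^4)/(z^4+\varepsilon^4)<z$. Hence $f'+2sf''>\varepsilon+(1-\varepsilon)/(1+z)^2$, and (a)--(c) hold with $\chi_\infty=\varepsilon$. For $s=a^2$, one has $a/a_0\leq z\leq a/a_0+\varepsilon$, so that
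\begin{equation}
\left|\mu(a)-\frac{a}{a+a_0}\right|\leq\varepsilon\qquad\text{for all }a\geq0 .
\end{equation}
This is the ``simple'' function commonly fitted to rotation curves \cite{FM}, to any desired accuracy. A small nonzero $\mu_0$ was already used as a regulator in Ref.~\cite{BEF}.

Let us define $P^{\mu\nu}$ by $\delta L=-\frac12P^{\mu\nu}\delta F_{\mu\nu}$. The dark fields satisfy
\begin{equation}
\nabla_\nu P^{\mu\nu}=j^\mu\equiv m\,\text{Im}(\bar\psi\,\mathcal{D}^\mu\psi),\qquad \mathcal{D}^\mu \mathcal{D}_\mu\psi=m^2\psi,
\label{eom}
\end{equation}
and Einstein's equations read $G_{\mu\nu}=2(T^F_{\mu\nu}+T^\psi_{\mu\nu}+T^\text{matter}_{\mu\nu})$. Here $T^\psi_{\mu\nu}$ is the usual stress-energy tensor of a charged scalar, and
\begin{equation}
T^F_{\mu\nu}=P_{\mu\alpha}F_\nu{}^\alpha+L\,g_{\mu\nu}.
\label{TF}
\end{equation}
Neither tensor contains any derivative of the metric.

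\section{Consistency of the field theory}\label{Consistency}

\subsection{Positivity of energy}\label{Energy}

If $(Y,Z)\neq(0,0)$, there is an orthonormal frame in which $\mathbf{E}=e\hat{\mathbf{z}}$ and $\mathbf{B}=b\hat{\mathbf{z}}$. We call it the parallel frame. In this frame, Eq.~(\ref{TF}) gives $T^F_{\mu\nu}=\text{diag}(\varrho,p,p,-\varrho)$, with $\varrho=e^2f'(e^2)-L$ and $p=b^2f'(-b^2)+L$. Conditions (a) and (b) imply
\begin{subequations}
\begin{eqnarray}
2\varrho&=&\int_0^{e^2}(f'+2sf'')\,ds+\int_{-b^2}^0f'\,ds\;\geq\;\chi_\infty(e^2+b^2),\\
\varrho+p&=&e^2f'(e^2)+b^2f'(-b^2)\;\geq\;\chi_\infty(e^2+b^2).
\end{eqnarray}
\end{subequations}
Both are equalities for the Maxwell function $f(s)=\chi_\infty s$. An observer with unit velocity $n^\mu$ measures the energy density $\varrho+(\varrho+p)(n_x^2+n_y^2)$, which is therefore at least its Maxwell value. This extends to $Y=Z=0$ by continuity. Adding the scalar field, we obtain in the frame of any observer
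\begin{equation}
(T^F_{\mu\nu}+T^\psi_{\mu\nu})n^\mu n^\nu\geq\frac{\chi_\infty}{2}(\mathbf{E}^2+\mathbf{B}^2)+\frac12\Bigl(|n^\mu \mathcal{D}_\mu\psi|^2+\sum_i|\mathcal{D}_i\psi|^2+m^2|\psi|^2\Bigr).
\label{WEC}
\end{equation}
In flat space, the Hamiltonian is the integral of the left-hand side once the Gauss constraint is imposed.

With dynamical gravity, consider a slice of metric $\gamma_{ij}$ and extrinsic curvature $K_{ij}$. If it is maximal ($K^i{}_i=0$), the Hamiltonian constraint gives $R(\gamma)=K_{ij}K^{ij}+4T_{\mu\nu}n^\mu n^\nu$. The positive mass theorem \cite{PMT} states that a complete asymptotically flat 3-manifold with $R(\gamma)\geq0$ has a nonnegative ADM energy, which vanishes only if the manifold is Euclidean.

We can thus conclude that \textit{the dark energy density is nonnegative for all fields and all observers. If visible matter has a nonnegative energy density, the total energy of any complete, asymptotically flat, maximal slice is nonnegative, and it vanishes only for flat data with $F=\psi=0$.} Maximality is also assumed in the corresponding result for the quadratic aether \cite{GJ}. We do not claim positivity on arbitrary slices, because (c) gives $p\geq\varrho$, so that $T^F_{\mu\nu}$ alone does not satisfy the dominant energy condition in general.

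\subsection{Admissible time directions}\label{Admissible}

Given a unit timelike vector $n^\mu$, let us regard $L$ as a function of the fields $\mathbf{E}$ and $\mathbf{B}$ measured in its frame. We denote the blocks of its Hessian by $L_{EE}$, $L_{EB}=L_{BE}^T$ and $L_{BB}$, and we call $n^\mu$ \textit{admissible} if
\begin{equation}
L_{EE}>0\qquad\text{and}\qquad-L_{BB}>0 .
\label{adm}
\end{equation}
This is an open condition, and we shall see that it implies hyperbolicity.

Let us compute these matrices in the parallel frame. They are diagonal by rotational symmetry. A longitudinal variation of $\mathbf{E}$ or $\mathbf{B}$ merely changes $e$ or $b$. A transverse variation of one of them leaves $Z$ fixed, and changes $Y$ by $\delta\mathbf{E}^2$ or $-\delta\mathbf{B}^2$. Since Eq.~(\ref{roots}) gives $\partial s/\partial Y=s/(2s-Y)$, the transverse eigenvalues of $L_{EE}$ and $-L_{BB}$ are all equal to
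\begin{equation}
\chi_\perp=2\frac{\partial L}{\partial Y}=\frac{e^2f'(e^2)+b^2f'(-b^2)}{e^2+b^2}.
\end{equation}
Writing $\chi_\parallel(s)\equiv f'(s)+2sf''(s)$, we get
\begin{equation}
L_{EE}=\text{diag}\bigl(\chi_\perp,\chi_\perp,\chi_\parallel(e^2)\bigr),\qquad
-L_{BB}=\text{diag}\bigl(\chi_\perp,\chi_\perp,\chi_\parallel(-b^2)\bigr).
\label{Hess}
\end{equation}
All entries are at least $\chi_\infty$. At $F=0$, both matrices equal $\chi_0$ times the identity, for every $n^\mu$. Finally, a null field ($Y=Z=0$) can be made arbitrarily small by a boost, and (\ref{adm}) then holds by continuity. Therefore, \textit{every value of $F_{\mu\nu}$ has a nonempty open set of admissible time directions.}

This is the reason for the trace in Eq.~(\ref{L}). The more obvious Lagrangian $\frac12f(Y)$ has the same electrostatics, but it would give the longitudinal eigenvalue $f'(Y)+2e^2f''(Y)$, which becomes negative when $e$ and $b$ grow at fixed $Y$.

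On a purely electric background, $L_{EB}=0$, and Eq.~(\ref{Hess}) describes a uniaxial medium. Dark photons whose wave vector makes an angle $\theta$ with $\mathbf{E}$ have the squared phase velocities
\begin{equation}
\cos^2\theta+\frac{f'(e^2)}{\chi_\parallel(e^2)}\sin^2\theta\qquad\text{and}\qquad\cos^2\theta+\frac{\chi_0}{f'(e^2)}\sin^2\theta .
\end{equation}
Both lie between $1$ and $\chi_0/\chi_\infty$. These waves are thus superluminal, with a finite speed. As argued in Refs.~\cite{BEF,BMV}, this is compatible with local causality, but it restricts the surfaces on which data may be given. Condition (\ref{adm}) enforces such a restriction.

\subsection{The Cauchy problem within matter}\label{Cauchy}

Nonlinear electrodynamics is known to be symmetric hyperbolic when its causal cones intersect \cite{Abalos}. We give a direct proof for our coupled system. Let $N$ and $\beta^i$ be the lapse and shift, $n^\mu$ the normal to the slices, and $\partial_\perp\equiv\partial_t-\mathcal{L}_\beta$. We choose the gauge $n^\mu A_\mu=0$, and define $\mathbf{D}=\partial L/\partial\mathbf{E}$, $\mathbf{H}=-\partial L/\partial\mathbf{B}$, $\Pi=n^\mu\mathcal{D}_\mu\psi$ and $\psi_i=\mathcal{D}_i\psi$. The evolution equations read
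\begin{subequations}\label{evol}
\begin{eqnarray}
\partial_\perp A_i&=&-NE_i,\qquad\partial_\perp\psi\;=\;N\Pi,\label{ev1}\\
\partial_\perp\psi_i&=&\mathcal{D}_i(N\Pi)+imNE_i\psi,\label{ev2}\\
\partial_\perp(\sqrt\gamma\,\Pi)&=&\sqrt\gamma\,\bigl[\mathcal{D}^i(N\psi_i)-Nm^2\psi\bigr],\label{ev3}\\
\partial_\perp(\sqrt\gamma\,\mathbf{B})&=&-\sqrt\gamma\;\text{curl}(N\mathbf{E}),\label{ev4}\\
\partial_\perp(\sqrt\gamma\,\mathbf{D})&=&\sqrt\gamma\,\bigl[\text{curl}(N\mathbf{H})-N\mathbf{j}\bigr],\label{ev5}
\end{eqnarray}
\end{subequations}
with $j_i=m\,\text{Im}(\bar\psi\psi_i)$. We take as independent unknowns $g_{\mu\nu}$, $\partial_\lambda g_{\mu\nu}$, $A_i$, $\psi$, $\Pi$, $\psi_i$, $\mathbf{E}$, $\mathbf{B}$, and the variables of visible matter.

The principal part of the full system is block diagonal. In harmonic coordinates, with $N=1$ and $\beta^i=0$ initially, Einstein's equations form a symmetric hyperbolic block for $(g,\partial g)$ \cite{FischerMarsden}, whose source is an algebraic function of the unknowns. Equations (\ref{ev1}) are transport equations. Equations (\ref{ev2}) and (\ref{ev3}) become symmetric when the former is multiplied by $\gamma^{ij}$ and the latter divided by $\sqrt\gamma$.

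For the gauge field, we use an orthonormal triad built algebraically from $\gamma_{ij}$. The principal part of the curl is $c^k\partial_k$, where the $c^k$ are antisymmetric matrices. We insert $\delta\mathbf{D}=L_{EE}\delta\mathbf{E}+L_{EB}\delta\mathbf{B}$ and $\delta\mathbf{H}=-L_{BE}\delta\mathbf{E}-L_{BB}\delta\mathbf{B}$ in (\ref{ev5}), eliminate $\partial_\perp\mathbf{B}$ with (\ref{ev4}), and multiply (\ref{ev4}) by $-L_{BB}$. Up to undifferentiated terms, this gives
\begin{equation}
\begin{pmatrix}L_{EE}&0\\0&-L_{BB}\end{pmatrix}(\partial_t-\beta^k\partial_k)\begin{pmatrix}\mathbf{E}\\\mathbf{B}\end{pmatrix}
=N\begin{pmatrix}L_{EB}c^k-c^kL_{BE}&\;-c^kL_{BB}\\L_{BB}c^k&0\end{pmatrix}\partial_k\begin{pmatrix}\mathbf{E}\\\mathbf{B}\end{pmatrix}.
\label{sym}
\end{equation}
The matrices on the right are symmetric, and the one on the left is positive definite precisely when $n^\mu$ is admissible.

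The last block is that of visible matter, and it is the same as in GR. We assume it to be of the standard type \cite{Geroch}: It is symmetric hyperbolic on a given metric and propagates its own constraints, $\partial g$ enters only its undifferentiated terms, and its conserved stress-energy tensor is algebraic in its variables. Examples are Maxwell fields, scalar fields, and causal perfect fluids of positive density and sound speed. No matter variable enters Eq.~(\ref{sym}). The loss of hyperbolicity found inside matter in Ref.~\cite{BEF} therefore cannot occur, at any density.

We have obtained a quasilinear symmetric hyperbolic system with smooth coefficients. Smooth data for such a system have a unique smooth local solution, with a finite propagation speed, and it depends continuously on them in the Sobolev norms $H^k$, $k\geq3$ \cite{Kato}. It remains to propagate the constraints. Equations (\ref{ev1}), (\ref{ev2}) and (\ref{ev4}) give
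\begin{equation}
\partial_\perp\bigl[\sqrt\gamma\,(\mathbf{B}-\text{curl}\,\mathbf{A})\bigr]=0,\qquad\partial_\perp(\psi_i-\mathcal{D}_i\psi)=0 .
\end{equation}
Once $\psi_i=\mathcal{D}_i\psi$, Eqs.~(\ref{ev1}) and (\ref{ev3}) imply $\partial_\perp[\sqrt\gamma\,m\,\text{Im}(\bar\psi\Pi)]=\partial_i(N\sqrt\gamma\,j^i)$. Together with (\ref{ev5}), this yields
\begin{equation}
\partial_\perp\bigl\{\sqrt\gamma\,[\text{div}\,\mathbf{D}+m\,\text{Im}(\bar\psi\Pi)]\bigr\}=0,
\end{equation}
which preserves the Gauss constraint. Thus Eqs.~(\ref{eom}) hold, and the total stress-energy tensor is conserved. The Bianchi identity then gives the usual homogeneous wave equation for the harmonic gauge condition, whose data vanish by the Einstein constraints. Conversely, any smooth solution can locally be put in the above gauges.

In conclusion, \textit{smooth data satisfying the constraints, on a slice whose normal is admissible, have a smooth local development, with or without matter. It is unique up to diffeomorphisms and gauge transformations, depends continuously on the data, and propagates at finite speed.} Nothing degenerates where the acceleration or the halo density vanishes.

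\section{MOND as a ground state}\label{Ground}

\subsection{The slow-motion limit}\label{Slow}

Let $\eta\equiv1/m$, which is $\hbar$ divided by the mass of the scalar particle, and write
\begin{equation}
\psi=\eta\,u\,e^{-it/\eta},\qquad A_0=\Xi .
\label{ansatz}
\end{equation}
This describes particles of one sign of charge. Antiparticles will be added in Sec.~\ref{Stability}. We use the standard post-Newtonian counting in a typical velocity $v$: The potentials are $\mathcal{O}(v^2)$, their gradients are comparable to $a_0$, and $\partial_t=\mathcal{O}(v)\nabla$, $\eta\nabla=\mathcal{O}(v)$, $A_i=\mathcal{O}(v^3)$. At leading order, the dark mass and charge densities both equal $\rho\equiv|u|^2$. The dark stresses, including those of the electric field, are smaller by a factor $v^2$. Einstein's equations thus give the same metric as for ordinary slow matter,
\begin{equation}
ds^2=-(1+2\Phi)dt^2+(1-2\Phi)d\mathbf{x}^2 .
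\label{metric}
\end{equation}
Moreover $\mathbf{E}=\nabla\Xi$, while $\mathbf{B}$ is smaller by a factor $v$, so that $L=\frac12f(|\nabla\Xi|^2)$. The scalar Lagrangian reduces to $\eta\,\text{Re}(i\bar u\,\partial_tu)-\frac12\eta^2|\nabla u|^2-(\Phi-\Xi)|u|^2$. The field equations become
\begin{subequations}\label{NR}
\begin{eqnarray}
i\eta\,\partial_tu&=&-\tfrac12\eta^2\Delta u+(\Phi-\Xi)u,\label{Schr}\\
\Delta\Phi&=&\rho_b+\rho,\label{Poisson}\\
\nabla\cdot\bigl[f'(|\nabla\Xi|^2)\nabla\Xi\bigr]&=&\rho,\label{Gauss}
\end{eqnarray}
\end{subequations}
and baryons move in the potential $\Phi$. The corresponding energy is
\begin{equation}
\mathcal{E}=\frac{\eta^2}{2}\int|\nabla u|^2+W(\rho),\qquad
W(\rho)=\int\Bigl(|\nabla\Xi|^2f'-\frac f2\Bigr)-\frac12\int|\nabla\Phi|^2 .
\label{E}
\end{equation}
As usual, this expansion is formal. The rest of the section consists of exact results about Eqs.~(\ref{NR}).

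Setting $u=\sqrt\rho\,e^{i\vartheta/\eta}$ and dropping the term of order $\eta^2$, one finds a pressureless fluid of velocity $\mathbf{v}=\nabla\vartheta$, with $\Xi=\Phi+\partial_t\vartheta+\frac12\mathbf{v}^2$. These are the slow-motion equations of the Blanchet-Marsat theory, Eqs.~(19)--(25) of Ref.~\cite{Flanagan}, restricted to $\rho\geq0$. For a particle mass of $10^{-19}$~eV, one has $\eta\approx0.02\ \text{kpc}\,\text{km}\,\text{s}^{-1}$, which is already negligible on galactic scales.

\subsection{The energy of a halo}\label{Identity}

Let $\mathcal{H}$ be the completion of $C_c^\infty(\mathbb{R}^3)$ for the norm $\|\xi\|^2=\int|\nabla\xi|^2$, and $\mathcal{H}^*$ its dual, with the pairing $\langle\rho,\xi\rangle=\int\rho\,\xi$. The space $\mathcal{H}^*$ consists of the densities of finite Newtonian energy, and the norm of a density is that of its potential. By the Sobolev inequality, $\mathcal{H}\subset L^6$ and $L^{6/5}\subset\mathcal{H}^*$. We take $\rho_b\in\mathcal{H}^*$ nonnegative, of finite mass $M_b>0$. Thin disks are allowed.

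Define $J(\xi)=\frac12\int f(|\nabla\xi|^2)$. The Hessian of its integrand has the eigenvalues $f'$ and $f'+2sf''$, which lie in $[\chi_\infty,\chi_0]$ for $s\geq0$. Hence
\begin{equation}
\frac{\chi_\infty}{2}\|\xi\|^2\leq J(\Xi+\xi)-J(\Xi)-\int f'(|\nabla\Xi|^2)\nabla\Xi\cdot\nabla\xi\leq\frac{\chi_0}{2}\|\xi\|^2 .
\label{Jbound}
\end{equation}
A continuous and strongly convex functional on a Hilbert space has exactly one critical point, its minimum. For any $\rho\in\mathcal{H}^*$, Eq.~(\ref{Gauss}) therefore has a unique solution $\Xi\in\mathcal{H}$, which minimizes $\langle\rho,\xi\rangle+J(\xi)$. By the lower bound in (\ref{Jbound}), it is a Lipschitz function of $\rho$, with constant $1/\chi_\infty$. By the upper bound and $\chi_0<1$, the Bekenstein-Milgrom functional
\begin{equation}
I(\xi)=\langle\rho_b,\xi\rangle+\tfrac12\|\xi\|^2-J(\xi)
\end{equation}
is also strongly convex. Its minimizer $\varphi$ is the unique solution of Eq.~(\ref{AQUAL}) in $\mathcal{H}$.

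Testing Eq.~(\ref{Gauss}) against $\Xi$ shows that the first integral in $W$ equals $-\langle\rho,\Xi\rangle-J(\Xi)$. Thus
\begin{equation}
W(\rho)=\max_{\xi\in\mathcal{H}}\bigl[-\langle\rho,\xi\rangle-J(\xi)\bigr]-\tfrac12\|\Phi\|^2 .
\label{Wdual}
\end{equation}
Equation (\ref{Poisson}) gives $-\langle\rho,\xi\rangle=\langle\rho_b,\xi\rangle+\int\nabla\Phi\cdot\nabla\xi$. Completing the square, we obtain the identity
\begin{equation}
W(\rho)=\max_{\xi\in\mathcal{H}}\Bigl[I(\xi)-\tfrac12\|\xi-\Phi\|^2\Bigr],
\label{Moreau}
\end{equation}
where the maximum is reached at $\xi=\Xi$. The choice $\xi=\Phi$ yields
\begin{equation}
W(\rho)\geq I(\varphi)+Q(\Phi),\qquad Q(\Phi)\equiv I(\Phi)-I(\varphi)\geq\frac{\mu_0}{2}\|\Phi-\varphi\|^2 .
\label{main}
\end{equation}
On the other hand, Eqs.~(\ref{AQUAL}), (\ref{phantom}) and (\ref{mu}) give $\rho_\text{ph}=\nabla\cdot(f'\nabla\varphi)$. For $\rho=\rho_\text{ph}$, one therefore has $\Phi=\Xi=\varphi$ and $W=I(\varphi)$. In other words, \textit{the potential energy of any halo is at least the MOND energy of the baryons, with equality if and only if the halo is the phantom one.}

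The excess $Q$ controls the deviation from MOND even when $\mu_0$ is tiny. Let $\mathbf{p}=\nabla\varphi$, $\mathbf{d}=\nabla(\Phi-\varphi)$ and $a_*=\max(|\mathbf{p}|,|\mathbf{d}|)$. The Hessian of the integrand of $I$ has the eigenvalues $\mu$ and $\mu+a\mu'\geq\mu$. Taylor's formula thus gives $Q\geq\int d^3x\,\mathbf{d}^2\int_0^1(1-t)\,\mu(|\mathbf{p}+t\mathbf{d}|)\,dt$. The inequality $\bigl||\mathbf{p}|-t|\mathbf{d}|\bigr|<a_*/4$ holds on a subinterval of $[0,1]$ of length at most $\frac12$, and the integral of $1-t$ over its complement is at least $\frac18$. Hence
\begin{equation}
Q(\Phi)\geq\frac18\int\mu(a_*/4)\,|\nabla\Phi-\nabla\varphi|^2 .
\label{Qbound}
\end{equation}

We shall also need the convexity of $W$, which is not obvious since gravity is attractive. Let $\delta\rho\in\mathcal{H}^*$ have the Newtonian potential $\delta\Phi$. In Eq.~(\ref{Wdual}) for $\rho+\delta\rho$, we write the trial function as $\Xi+\xi$, and use (\ref{Gauss}) and (\ref{Jbound}). The electric energy is found to change by at least
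\begin{equation}
-\langle\delta\rho,\Xi\rangle+\max_\xi\Bigl[\int\nabla\delta\Phi\cdot\nabla\xi-\frac{\chi_0}{2}\|\xi\|^2\Bigr]=-\langle\delta\rho,\Xi\rangle+\frac{\|\delta\Phi\|^2}{2\chi_0},
\end{equation}
and by at most the same expression with $\chi_0$ replaced by $\chi_\infty$. The gravitational energy changes by exactly $\langle\delta\rho,\Phi\rangle-\frac12\|\delta\Phi\|^2$. Therefore $W$ is continuously differentiable, with derivative $\Phi-\Xi$, and
\begin{equation}
W(\rho+\delta\rho)\geq W(\rho)+\langle\delta\rho,\Phi-\Xi\rangle+\frac\kappa2\|\delta\Phi\|^2,\qquad\kappa\equiv\frac{\mu_0}{\chi_0}>0 .
\label{convex}
\end{equation}

\subsection{Equilibrium halos}\label{Halos}

A real halo has a nonnegative density and a conserved mass. Let $\mathcal{C}_M$ be the set of nonnegative $\rho\in\mathcal{H}^*$ of mass at most $M<\infty$, the inequality allowing excess charge to escape to infinity. This set is closed and convex. By (\ref{convex}), $W$ has a unique minimizer $\rho_0$ on it, characterized by
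\begin{equation}
\langle\rho-\rho_0,\Phi_0-\Xi_0\rangle\geq0\qquad\text{for all }\rho\in\mathcal{C}_M .
\label{VI}
\end{equation}

Let $\Omega$ be an open set on which $\rho_0$ has an almost everywhere positive density. Consider a bounded function $\zeta$ of zero integral, vanishing outside a bounded subset of $\Omega$ where this density exceeds $1/k$. Then $\rho_0\pm t\zeta\in\mathcal{C}_M$ for small $t$, so that $\int\zeta\,(\Phi_0-\Xi_0)=0$. Since $k$ and $\zeta$ are arbitrary, $\Phi_0-\Xi_0$ is constant on $\Omega$. Subtracting (\ref{Gauss}) from (\ref{Poisson}), we find that $\Phi_0$ satisfies Eq.~(\ref{AQUAL}) in $\Omega$.

By (\ref{main}), one has $\Phi_0=\varphi$ in the whole space if and only if $\rho_\text{ph}\in\mathcal{C}_M$. When $\rho_\text{ph}\geq0$, its mass is automatically finite. Indeed $\varphi$ is then the potential of a positive measure, and is negative everywhere. The functions $\zeta_t=\min(1,-\varphi/t)\in\mathcal{H}$ increase to $1$ as $t\downarrow0$, and $f'\leq\mu/\kappa$ gives\footnote{For a positive measure in $\mathcal{H}^*$, the pairing is the integral of the quasicontinuous representative of the test function, here obtained from the Newtonian integral for $\varphi$.}
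\begin{equation}
\langle\rho_\text{ph},\zeta_t\rangle=\frac1t\int_{\varphi>-t}f'|\nabla\varphi|^2\leq\frac{1}{\kappa t}\int_{\varphi>-t}\mu\,|\nabla\varphi|^2=\frac{\langle\rho_b,\zeta_t\rangle}{\kappa}\leq\frac{M_b}{\kappa}.
\end{equation}

For $\eta>0$, since $|\nabla u|\geq\bigl|\nabla|u|\bigr|$, minimizing $\mathcal{E}$ amounts to minimizing
\begin{equation}
\mathcal{E}_\eta(\rho)=\frac{\eta^2}{2}\int|\nabla\sqrt\rho|^2+W(\rho).
\end{equation}
We argue as in the Thomas-Fermi-von Weizs\"acker theory of atoms \cite{BBL}. The integral is convex and lower semicontinuous in $\rho$, being the supremum of the linear forms $\langle\rho,\nabla\cdot\mathbf{X}-\mathbf{X}^2\rangle$ over test vector fields $\mathbf{X}$. Thus $\mathcal{E}_\eta$ has a unique minimizer $\rho_\eta$ on $\mathcal{C}_M$, and its strong convexity gives, for all $\eta\geq0$,
\begin{equation}
\mathcal{E}_\eta(\rho)\geq\mathcal{E}_\eta(\rho_\eta)+\frac\kappa2\|\Phi-\Phi_\eta\|^2\qquad\text{for all }\rho\in\mathcal{C}_M .
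\label{gap}
\end{equation}
By the Euler-Lagrange equation, $u=\sqrt{\rho_\eta}\,e^{i\lambda t/\eta}$ is a stationary solution of (\ref{NR}) for some constant $\lambda$.

To take the limit $\eta\to0$, let $\rho^{(\ell)}\in\mathcal{C}_M$ be the convolution of $\rho_0$ with a Gaussian of width $\ell$. It tends to $\rho_0$ in $\mathcal{H}^*$ as $\ell\to0$, and convexity gives $\int|\nabla\sqrt{\rho^{(\ell)}}|^2\leq3M/4\ell^2$. Hence
\begin{equation}
\frac\kappa2\|\Phi_\eta-\Phi_0\|^2\leq\mathcal{E}_\eta(\rho_\eta)-W(\rho_0)\leq W(\rho^{(\ell)})-W(\rho_0)+\frac{3M\eta^2}{8\ell^2},
\label{limit}
\end{equation}
which tends to zero if we choose $\ell\propto\sqrt\eta$.

To summarize, \textit{for any baryon distribution and any available dark mass $M$, there is a unique halo of least energy. As $\eta\to0$, its gravitational field converges in $L^2$ to one which obeys the MOND equation (\ref{AQUAL}) in every open region filled by the limiting halo. For $M\geq M_b/\kappa$, this field is the MOND one in the whole space if and only if $\rho_\text{ph}\geq0$.} The last condition cannot be removed in any theory where the extra force is the Newtonian attraction of positive mass.

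\subsection{Spheres and disks}\label{Spheres}

The phantom density can be negative, for instance near the point where the field vanishes between two galaxies \cite{Milgrom86}. Where $\varphi$ is smooth and $a=|\nabla\varphi|\neq0$, let $\mathcal{K}=\nabla\cdot(\nabla\varphi/a)$ be the mean curvature of the equipotentials. Equation (\ref{AQUAL}) reads $(a\mu)'\partial_na+a\mu\mathcal{K}=\rho_b$, whereas $\Delta\varphi=\partial_na+a\mathcal{K}$. Therefore
\begin{equation}
\rho_\text{ph}=\frac{\chi_\parallel(a^2)\,\rho_b+a^2\mu'(a)\,\mathcal{K}}{1-\chi_\parallel(a^2)},
\end{equation}
and mean convexity of the equipotentials suffices for $\rho_\text{ph}\geq0$.

The spherical case can be solved completely. Assume that the enclosed mass $M_b(r)$ is continuous, and let $a_N=M_b(r)/4\pi r^2$. The MOND acceleration satisfies $a\mu(a)=a_N$, and we write $a-a_N=af'(a^2)\equiv h(a_N)$. Conditions (b) and (c) give
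\begin{equation}
0<h'=\frac{\chi_\parallel}{1-\chi_\parallel}\leq\frac{f'}{1-f'}=\frac{h}{a_N}.
\end{equation}
The expression $4\pi r^2h(M_b/4\pi r^2)$ is thus nondecreasing in both $M_b$ and $r$. The enclosed phantom mass is therefore nondecreasing, i.e., $\rho_\text{ph}\geq0$, as already noticed in Ref.~\cite{Flanagan}. Its limit at infinity is $h'(0)M_b=M_b/\kappa$.

If $M<M_b/\kappa$, let us truncate $\rho_\text{ph}$ at the radius $r_h$ which encloses the mass $M$. For $r<r_h$, one has $\partial_r\Phi=\partial_r\Xi=a$. For $r>r_h$, the displacement is $D=M/4\pi r^2\leq h(a_N)$, and $\partial_r\Xi=D+h^{-1}(D)$. Hence $\partial_r(\Phi-\Xi)=a_N-h^{-1}(D)\geq0$. The function $\Phi-\Xi$ thus equals a constant $-\lambda\leq0$ inside the halo, and rises to zero outside. The left-hand side of (\ref{VI}) is then at least $\lambda(M-\int\rho)\geq0$, so that the truncated halo is $\rho_0$.

In conclusion, \textit{the relation $a\mu(a)=a_N$ is exact inside every spherical ground state with $\eta=0$, and the amount of dark matter only fixes where the halo ends.} For the example (\ref{example}), the Tully-Fisher law $v^4\approx GM_ba_0$ thus holds outside the baryons wherever $r<r_h$ and $\varepsilon a_0\ll a\ll a_0$, independently of $M$.

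The Kuzmin disks give a flattened example. On each side of their plane, the MOND field is that of a point mass located on the other side \cite{Brada}. The phantom density is therefore nonnegative off the plane. Its surface part is nonnegative too, because $f'\nabla\varphi$ points away from the plane on both sides. These MOND disks are thus exact ground states as well.

\subsection{Nonlinear stability}\label{Stability}

Let us first keep $\rho_b$ fixed, with $\eta>0$, and check that the evolution exists. The potential $V[u]=\Phi-\Xi$ is real, and it is a Lipschitz map from $|u|^2\in L^{6/5}$ to $L^6$. H\"older's inequality gives
\begin{equation}
\bigl\|V[u]u-V[w]w\bigr\|_{L^{3/2}}\leq\Bigl[\|V[u]\|_{L^6}+C\|w\|_{L^2}\bigl(\|u\|_{L^3}+\|w\|_{L^3}\bigr)\Bigr]\|u-w\|_{L^2},
\end{equation}
where the bracket is bounded on bounded sets of $H^1$. A Schr\"odinger equation whose nonlinearity is a real multiple of $u$, derives from a $C^1$ energy on $H^1$, and obeys such an estimate, is locally well posed in $H^1$ and conserves mass and energy (Theorem 4.3.1 of Ref.~\cite{Cazenave}). Since $W\geq I(\varphi)$, these conservation laws bound the $H^1$ norm, and all solutions are global.

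Inequality (\ref{main}) now gives, for arbitrary $H^1$ data and at all times,
\begin{equation}
\frac{\eta^2}{2}\int|\nabla u|^2+Q(\Phi)\leq\mathcal{E}-I(\varphi).
\label{stab1}
\end{equation}
If the mass is at most $M$, inequality (\ref{gap}) and $\eta^2|\nabla u|^2=\eta^2|\nabla\sqrt\rho|^2+\rho\mathbf{v}^2$ give in addition
\begin{equation}
\frac12\int\rho\,\mathbf{v}^2+\frac\kappa2\|\Phi-\Phi_\eta\|^2\leq\mathcal{E}-\mathcal{E}_\eta(\rho_\eta).
\label{stab2}
\end{equation}
The right-hand sides are constant in time. The second one tends to zero as the data approach the ground state in $H^1$. When $\rho_\text{ph}\in\mathcal{C}_M$, the first one then also becomes arbitrarily small for small $\eta$, by (\ref{limit}). Therefore, \textit{every ground state is nonlinearly stable: The kinetic energy of the halo and the deviation of the gravitational field are bounded forever by the initial excess energy.} The perturbation need be neither small nor symmetric.

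The baryons may also move. If $K_b$ is their kinetic and internal energy, the energy they would have in MOND is $\mathcal{E}_\text{MOND}=K_b+I(\varphi)$, where $I$ and $\varphi$ refer to the instantaneous density. Inequality (\ref{main}) then reads
\begin{equation}
\mathcal{E}_\text{MOND}+\frac{\eta^2}{2}\int|\nabla u|^2+Q(\Phi)\leq\mathcal{E}_\text{total}.
\end{equation}
Suppose that a galaxy with $\rho_\text{ph}\geq0$ is stable in MOND because $\mathcal{E}_\text{MOND}$ cannot fall below its equilibrium value $\mathcal{E}_\text{eq}$ on the accessible baryonic states. Along any solution whose total energy does not increase, $\mathcal{E}_\text{MOND}-\mathcal{E}_\text{eq}$, the dark kinetic energy and $Q$ are then each bounded by the initial value of $\mathcal{E}_\text{total}-\mathcal{E}_\text{eq}$. The halo thus preserves this energetic stability.

Finally, a few antiparticles do not spoil (\ref{stab1}). Let $\tilde\rho$ be their density, $\tilde M$ their mass (separately conserved in this limit), and $\tilde K$ their kinetic energy. The dark mass and charge densities become $\rho+\tilde\rho$ and $\rho-\tilde\rho$, which amounts to replacing $\rho$ by $\rho-\tilde\rho$ and $\rho_b$ by $\rho_b+2\tilde\rho$ in (\ref{Moreau}). Hence $W\geq I(\varphi)+Q(\Phi)+2\langle\tilde\rho,\Phi\rangle$. Denoting by $\nu$ the norm of $\tilde\rho$ in $\mathcal{H}^*$, one has
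\begin{equation}
2|\langle\tilde\rho,\Phi\rangle|\leq2\nu\|\varphi\|+\tfrac12Q(\Phi)+4\nu^2/\mu_0,\qquad\nu\leq C\tilde M^{3/4}(\tilde K/\eta^2)^{1/4},
\end{equation}
by (\ref{main}) and the Gagliardo-Nirenberg inequality. Adding $\tilde K$ and minimizing over it, we recover (\ref{stab1}) with $Q$ halved, up to an error $\mathcal{O}(\tilde M)$ at fixed $\eta$.

\section{Experimental constraints}\label{Exp}

\subsection{Light deflection and gravitational waves}

Light follows the null geodesics of the metric (\ref{metric}), in which the same potential enters the time and space components. The lensing and dynamical masses therefore coincide. In the region of flat rotation curves, the extra deflection angle is $2\pi\sqrt{GM_ba_0}/c^2$. Reference~\cite{BEF} stressed that disformal models must be tuned to give this value. Here no function or coefficient is available to change it.

The characteristics of the Einstein block in Sec.~\ref{Cauchy} are the null cones of the same metric, on any background. Gravitational waves and light thus have the same speed and the same Shapiro delay, as required by GW170817 \cite{Boran}.

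\subsection{Binary pulsars and the solar system}

Every solution of GR is an exact solution of our theory with $A_\mu=\psi=0$, and by uniqueness the dark fields remain zero if they vanish initially. Their linear perturbations around such a solution are a free Maxwell field and a minimally coupled massive scalar. Visible bodies thus emit no dipolar dark radiation, and all post-Newtonian parameters, including the preferred-frame ones, take their GR values.

The only new local effect is the gravity of the ambient halo. If it had time to reach equilibrium around the Sun, Eq.~(\ref{example}) would give an extra acceleration of at least about $a_0$, which is excluded. But the Sun crosses the halo at $v\approx230\ \text{km}\,\text{s}^{-1}$. Let us estimate the consequence in linear response theory, for $\eta\to0$, a locally uniform halo, and a Sun carrying no bound dark charge. Note that the nonlinearity involves $\nabla\Xi$, which the Sun does not source. Linearizing Eqs.~(\ref{NR}) gives, for each Fourier mode,
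\begin{equation}
\partial_t^2\delta\rho_\mathbf{k}+\omega_\mathbf{k}^2\,\delta\rho_\mathbf{k}=\omega_J^2\,\rho_{\odot\mathbf{k}},\qquad\omega_J^2=4\pi G\rho,\qquad\omega_\mathbf{k}^2=\omega_J^2\left(\chi_\mathbf{k}^{-1}-1\right),
\end{equation}
where $\chi_\mathbf{k}=f'+2f''(\hat{\mathbf{k}}\cdot\nabla\Xi)^2$. The static solution is the external-field regime of MOND. The retarded one is
\begin{equation}
\delta\rho_\mathbf{k}(t)=\omega_J^2\int_0^\infty\frac{\sin\omega_\mathbf{k}\tau}{\omega_\mathbf{k}}\,\rho_{\odot\mathbf{k}}(t-\tau)\,d\tau .
\end{equation}
Even for $\rho=0.1\,M_\odot\,\text{pc}^{-3}$, which is the total local density, $\omega_J^2\approx6\times10^{-30}\,\text{s}^{-2}$. The response time $1/\omega_\mathbf{k}$ is thus several million years. For shorter delays, the integrand describes a mass $\omega_J^2M_\odot\tau\,d\tau$ left at the past position of the Sun. Within a distance $r$, this wake has the mass
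\begin{equation}
\delta M\approx\frac{\omega_J^2r^2}{2v^2}\,M_\odot\approx10^{-10}\left(\frac{r}{10^4\,\text{AU}}\right)^2M_\odot .
\end{equation}
It causes accelerations of order $GM_\odot\omega_J^2/v^2\sim10^{-20}\,\text{m}\,\text{s}^{-2}$, up to a logarithm. The Cassini measurement of the anomalous quadrupole, $Q_2=(3\pm3)\times10^{-27}\,\text{s}^{-2}$ \cite{Hees}, corresponds to about $4\times10^{-15}\,\text{m}\,\text{s}^{-2}$ at Saturn. The model is therefore far below this bound, and it also predicts Newtonian wide binaries.

A similar suppression by motion is known for the ghost condensate \cite{Tracks}. Here it removes the conflict pointed out in Ref.~\cite{Flanagan}: Condition (b) can be imposed at all accelerations, because the solar system does not probe the equilibrium function $\mu$.

\subsection{Cosmological neutrality}\label{Cosmo}

A homogeneous and isotropic universe cannot carry a net charge. To have halos of a single sign, one may add a second scalar $\sigma$, with the covariant derivative $\nabla_\mu+iqA_\mu$ and a smooth potential $U\geq0$. The proofs of Sec.~\ref{Consistency} are unchanged. As in a known realization of the Chaplygin gas \cite{BTV}, let us take $U=\frac12m_\sigma^2(|\sigma|-\sigma_0^2/|\sigma|)^2$ for $|\sigma|\geq\sigma_0/2$.

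In a Friedmann universe, the two fields carry opposite charge densities $\pm\rho$, which dilute as the inverse volume. In the adiabatic approximation, their moduli minimize $\rho^2/(2m^2|\psi|^2)+\frac12m^2|\psi|^2$ and $\rho^2/(2q^2|\sigma|^2)+U$. With $\alpha=m_\sigma/q$ and $\rho_c=qm_\sigma\sigma_0^2$, the total energy density and pressure are then
\begin{equation}
\varrho_\text{dark}=\rho+\alpha\Bigl(\sqrt{\rho^2+\rho_c^2}-\rho_c\Bigr),\qquad
p_\text{dark}=\alpha\rho_c\Bigl(1-\frac{\rho_c}{\sqrt{\rho^2+\rho_c^2}}\Bigr).
\end{equation}
Hence $0\leq p_\text{dark}/\varrho_\text{dark}\leq\alpha/2$ at all densities, and the background behaves as cold dark matter for small $\alpha$. This is an equation of state of the Dirac-Born-Infeld type used in Ref.~\cite{BS24}. In this extension, the dark photon acquires a mass of order $q\sigma_0$, and Eqs.~(\ref{NR}) apply only where its screening is negligible. The theorems of Sec.~\ref{Ground} are proved for the massless case only.

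\section{Conclusions}\label{Concl}

The survey of Ref.~\cite{BEF} suggested that MOND with the right light deflection is hard to reconcile with a bounded Hamiltonian and with hyperbolicity inside matter. The action (\ref{action}) shows that these requirements are compatible, in a local theory with a single metric and no preferred frame. For a heavy scalar, it shares its slow-motion equations with the khronon theory. What it adds is a positive energy, a well-posed nonlinear Cauchy problem, and a variational characterization of the MOND halo, which turns linear mode stability into stability under finite perturbations.

Several difficulties remain. First, we have shown that the MOND halo is the state of least energy and that nearby states stay nearby, but not that galaxy formation leads to it. This requires a dark charge asymmetry, and some way for the halo to shed its excess energy. Systems far from equilibrium, or moving quickly through a larger halo, need not obey Eq.~(\ref{AQUAL}). Second, we have not computed the cosmological perturbations of the extension of Sec.~\ref{Cosmo}, so that the theories of Refs.~\cite{SZ21,BS24} are better tested on that front. Third, the total energy is proved to be positive on maximal slices only, and the stability theorem concerns the slow-motion equations, not the full Einstein system. Finally, the esthetic objection of Ref.~\cite{BEF} applies here too. The function $f$ is chosen to fit galaxies, and the smallness of $\mu_0$ means that the charge of the scalar is tuned just above its extremal value.

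The model can nevertheless be distinguished from the usual formulations of MOND. It predicts no MOND quadrupole in the solar system and no anomaly in wide binaries, and it would be ruled out by any detection of a negative phantom density.

\begin{thebibliography}{99}
\bibitem{FM} B.~Famaey and S.~McGaugh, Living Rev. Relativity \textbf{15}, 10 (2012).
\bibitem{Lelli} F.~Lelli, S.~McGaugh, J.~Schombert and M.~Pawlowski, arXiv:1610.08981.
\bibitem{Milgrom83} M.~Milgrom, Astrophys. J. \textbf{270}, 365 (1983).
\bibitem{BM84} J.~Bekenstein and M.~Milgrom, Astrophys. J. \textbf{286}, 7 (1984).
\bibitem{BEF} J.-P.~Bruneton and G.~Esposito-Far\`ese, Phys. Rev. D \textbf{76}, 124012 (2007), arXiv:0705.4043.
\bibitem{SZ21} C.~Skordis and T.~Z\l o\'snik, Phys. Rev. Lett. \textbf{127}, 161302 (2021).
\bibitem{BS24} L.~Blanchet and C.~Skordis, arXiv:2404.06584.
\bibitem{White} \textit{The MOND research program: A white paper on status and prospects}, arXiv:2612.15663.
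\bibitem{Flanagan} \'E.~\'E.~Flanagan, arXiv:2302.14846.
\bibitem{TeVeS} J.~Bekenstein, Phys. Rev. D \textbf{70}, 083509 (2004).
\bibitem{BDE} E.~Babichev, C.~Deffayet and G.~Esposito-Far\`ese, Phys. Rev. D \textbf{84}, 061502 (2011).
\bibitem{Boran} S.~Boran, S.~Desai, E.~Kahya and R.~Woodard, Phys. Rev. D \textbf{97}, 041501 (2018).
\bibitem{DEW} C.~Deffayet, G.~Esposito-Far\`ese and R.~Woodard, Phys. Rev. D \textbf{84}, 124054 (2011).
\bibitem{Dipolar} L.~Blanchet, arXiv:astro-ph/0605637; L.~Blanchet and A.~Le~Tiec, Phys. Rev. D \textbf{80}, 023524 (2009).
\bibitem{BK} L.~Berezhiani and J.~Khoury, Phys. Rev. D \textbf{92}, 103510 (2015).
\bibitem{Finster} F.~Finster, J.~Isidro, C.~Paganini and T.~Singh, arXiv:2312.08811.
\bibitem{ZFS} T.~Z\l o\'snik, P.~Ferreira and G.~Starkman, Phys. Rev. D \textbf{75}, 044017 (2007).
\bibitem{BM11} L.~Blanchet and S.~Marsat, Phys. Rev. D \textbf{84}, 044056 (2011).
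\bibitem{SZ22} C.~Skordis and T.~Z\l o\'snik, Phys. Rev. D \textbf{106}, 104041 (2022).
\bibitem{Mistele} T.~Mistele, S.~McGaugh and S.~Hossenfelder, arXiv:2301.03499.
\bibitem{Hees} A.~Hees, W.~Folkner, R.~Jacobson and R.~Park, Phys. Rev. D \textbf{89}, 102002 (2014).
\bibitem{Desmond} H.~Desmond, A.~Hees and B.~Famaey, arXiv:2401.04796.
\bibitem{Varasteanu} A.~V\u{a}r\u{a}\c{s}teanu \textit{et al.}, arXiv:2608.03576.
\bibitem{JM} T.~Jacobson and D.~Mattingly, Phys. Rev. D \textbf{64}, 024028 (2001).
\bibitem{EJ} C.~Eling and T.~Jacobson, arXiv:gr-qc/0603058.
\bibitem{MP} S.~D.~Majumdar, Phys. Rev. \textbf{72}, 390 (1947); A.~Papapetrou, Proc. R. Irish Acad. A \textbf{51}, 191 (1947).
\bibitem{Whitney} H.~Whitney, Duke Math. J. \textbf{10}, 159 (1943).
\bibitem{PMT} R.~Schoen and S.-T.~Yau, Commun. Math. Phys. \textbf{65}, 45 (1979); E.~Witten, \textit{ibid.} \textbf{80}, 381 (1981).
\bibitem{GJ} D.~Garfinkle and T.~Jacobson, Phys. Rev. Lett. \textbf{107}, 191102 (2011).
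\bibitem{BMV} E.~Babichev, V.~Mukhanov and A.~Vikman, JHEP \textbf{02}, 101 (2008).
\bibitem{Abalos} F.~Abalos, F.~Carrasco, \'E.~Goulart and O.~Reula, arXiv:1507.02262.
\bibitem{FischerMarsden} A.~Fischer and J.~Marsden, Commun. Math. Phys. \textbf{28}, 1 (1972).
\bibitem{Geroch} R.~Geroch, arXiv:gr-qc/9602055.
\bibitem{Kato} T.~Kato, Arch. Ration. Mech. Anal. \textbf{58}, 181 (1975).
\bibitem{BBL} R.~Benguria, H.~Brezis and E.~Lieb, Commun. Math. Phys. \textbf{79}, 167 (1981).
\bibitem{Milgrom86} M.~Milgrom, Astrophys. J. \textbf{306}, 9 (1986).
\bibitem{Brada} R.~Brada and M.~Milgrom, Mon. Not. R. Astron. Soc. \textbf{276}, 453 (1995).
\bibitem{Cazenave} T.~Cazenave, \textit{Semilinear Schr\"odinger Equations}, Courant Lecture Notes \textbf{10} (AMS, 2003).
\bibitem{Tracks} S.~Dubovsky, JCAP \textbf{07}, 009 (2004); M.~Peloso and L.~Sorbo, Phys. Lett. B \textbf{593}, 25 (2004).
\bibitem{BTV} N.~Bili\'c, G.~Tupper and R.~Viollier, Phys. Lett. B \textbf{535}, 17 (2002).
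\end{thebibliography}

\end{document}
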